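\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Sharp Relaxation Principle in Anisotropic $(n+1)$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When does a gas of branes really relax? The relaxation principle says that an $(n+1)$ dimensional universe ends up dominated by its largest non-interacting $d$-branes and by a network of $(n-2)$-branes. So far this rests on matching power laws in an isotropic background. I derive it from the homogeneous Einstein equations for arbitrary initial anisotropy and Nambu--Goto branes of arbitrary shape, and find that it needs two conditions. First, the windings of the $d$-branes must be balanced, that is, semistable under $SL(n)$. An exact sum rule then gives them a time-averaged energy fraction $1-O(\epsilon)$, where $\epsilon$ is the fraction in $(n-2)$-branes. Unbalanced planar branes miss domination by a universal margin. Second, $\epsilon$ must be below a threshold. For isotropic networks of velocity $\bar v$ that decay into radiation, the shear disappears and the $d$-brane fraction tends to $\max\{0,\,1-(n-1)(1-\bar v^2)\epsilon/(d+1)\}$. In ten dimensions the time-averaged result holds without stabilizing the dilaton.
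\end{abstract}

\maketitle

\section{Introduction}

It is natural to hope that the number of dimensions we observe is an outcome of cosmological evolution. Brandenberger and Vafa \cite{bv} traced it to the ability of wound strings to meet and unwind, and \cite{abe} added branes to their picture. Durrer, Kunz and Sakellariadou \cite{dks} used instead the fact that 3-branes are the largest branes that generically miss each other in ten dimensions.

Karch and Randall \cite{kr} turned this fact into the ``relaxation principle.'' Branes that miss each other dilute as $a^{d-n}$, while $j$-branes that collide form scaling networks diluting as $t^{j-n}$. For $n=9$ the survivors are 3-branes and 7-branes. Um \cite{um} extended the argument to every $n$, obtaining $d=\lfloor (n-2)/2\rfloor$ and $j=n-2$. The argument leaves four things open. 1) It assumes isotropy, although branes have strongly anisotropic stress. 2) It treats the non-interacting branes as straight and static. 3) It takes $a(t)$ from a single fluid, although the $(n-2)$-branes and their decay products dilute at the same rate as that fluid. 4) It needs a stabilized dilaton.

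Other work bears on parts of this list. Sousa and Avelino \cite{sa} built a one-scale model of brane networks in isotropic backgrounds. In that model non-interacting branes can redshift like dust \cite{as}, so the law $a^{d-n}$ is not automatic. Anisotropic brane gases with diagonal metrics were studied in \cite{wb} and in \cite{egjk}, where power-law attractors for static 2-branes were found from an ansatz and numerically. Kaya \cite{kaya} treated an off-diagonal modulus of a two-torus in a linearized setting. The closest rigorous results that I know are those of Calogero and Heinzle \cite{ch}. They concern diagonal $(3+1)$ dimensional models whose stress is a function of the metric with constant mean $w$, which excludes vibrating branes and decaying networks.

This paper proves the principle without these four assumptions in time-averaged form, Eq.~(\ref{mean}). For isotropic networks and fixed tensions it gives the exact final state and the threshold at which the principle fails, Eq.~(\ref{final}). It also shows that the condition on the windings cannot be dropped, Eq.~(\ref{gap}). No initial data are assumed small. As in the cosmological works above, the metric is homogeneous and is sourced by the spatially averaged stress tensor.

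\section{The Anisotropic Universe}

Let $n\ge4$. The general flat homogeneous metric is
\begin{equation}
ds^2=-dt^2+a^2(t)\,|A(t)\,d\bm x|^2,\qquad A\in SL(n,\mathbb R).
\end{equation}
Put $H=\dot a/a$ and $N=\ln a$, with $N=0$ initially, and let a prime denote $d/dN$. Only $h=A^TA$ is physical. Choosing $A$ to solve $A'=\frac12Ah^{-1}h'$ makes
\begin{equation}
s=A'A^{-1}
\end{equation}
symmetric and traceless. All tensors are written in the orthonormal frame $aA\,d\bm x$. I use $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for the operator norm, and $C$ for constants that do not depend on $N$. Note that
\begin{equation}
\|A^{\pm1}(N)\|\le C\exp\int_0^N|s|.\label{Abound}
\end{equation}

The matter has zero net momentum and consists of finitely many components $i$. Each has density $\rho_i\ge0$ and spatial stress $T_i=p_i\mathbf 1+\Pi_i$, with $\Pi_i$ traceless. Define
\begin{gather}
\rho_c=\frac{n(n-1)H^2}{16\pi G},\qquad \Omega_i=\frac{\rho_i}{\rho_c},\nonumber\\
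S=\frac{|s|^2}{n(n-1)},\qquad \tau_i=1-\frac{np_i}{\rho_i}.
\end{gather}
With $K=H(\mathbf 1+s)$, the Einstein equations are $(\tr K)^2-\tr K^2=16\pi G\rho$ and $\dot K+(\tr K)K=8\pi G[T+(\rho-\tr T)\mathbf 1/(n-1)]$. Separating the trace gives
\begin{align}
1&=S+\textstyle\sum_i\Omega_i,\label{con}\\
2H'/H&=-(n+1)-(n-1)S+\textstyle\sum_i\tau_i\Omega_i,\label{ray}\\
s'&=-\Big(n+\frac{H'}{H}\Big)s+\frac{n(n-1)}{2\rho_c}\,\Pi,\label{shear}
\end{align}
where $\Pi=\sum_i\Pi_i$. A component that exchanges no energy with the others also obeys
\begin{equation}
\rho_i'=-(n+1-\tau_i)\rho_i-\tr(s\Pi_i).\label{cons}
\end{equation}

Every component below has principal pressures in $[-\rho_i,\rho_i]$ and $\tau_i\le n-1$. Then (\ref{con}) and (\ref{ray}) give
\begin{equation}
1\le-\frac{H'}{H}=\frac{d}{dt}\frac1H\le n.\label{Hbound}
\end{equation}
An initially expanding universe therefore keeps expanding, and its metric cannot degenerate in finite time. I consider any such solution whose matter evolves for all later $t$. By (\ref{Hbound}), $a\to\infty$, $H\to0$, and $Ht$ stays between positive constants at late times.

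\section{Branes and Their Windings}

An element of a Nambu--Goto $j$-brane has a tangent projector $P$ and a normal velocity $\bm v$. Averaging with the energy as weight gives
\begin{align}
T_j&=\rho_j\big\langle \bm v\bm v^T-(1-v^2)P\big\rangle,\label{stress}\\
\tau_j&=(j+1)(1-v_j^2),\qquad v_j^2=\langle v^2\rangle,\label{tau}
\end{align}
for any shape of the branes. The trace (\ref{tau}) is the known equation of state \cite{bb,sa}.

Fix $1\le d\le n-3$. The intersection count of \cite{kr,um} gives $d=\lfloor(n-2)/2\rfloor$. As in those papers, $(n-1)$-branes and $n$-branes are absent. The components are of three kinds.

(i) \emph{Free $d$-branes} of fixed tension $\sigma_d$. ``Free'' means that their windings, defined below, are conserved.

(ii) \emph{Networks} of $j$-branes, $d<j\le n-2$. Of the scaling law I assume only the upper bound
\begin{equation}
\rho_j\le C H^{n-j}.\label{scaling}
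\end{equation}
Since $H\to0$, it gives $\Omega_j\to0$ for $d<j<n-2$. Section~\ref{vos} derives (\ref{scaling}) in the one-scale model.

(iii) \emph{Everything else}, with $\tau_i\le\tau_0$ for some $0\le\tau_0\le d$. This covers free $j$-branes with $j<d$ ($\tau\le j+1$), dust ($\tau=1$), radiation ($\tau=0$) and the kinetic energy of massless scalars ($\tau=1-n$).

\subsection{The winding bound}

Take a periodic box of unit coordinate volume. The winding of a closed oriented $d$-brane $X(y)$ is the $d$-vector
\begin{equation}
\omega=\sigma_d\int\partial_1X\wedge\dots\wedge\partial_dX\,d^dy\ \in\Lambda^d\mathbb R^n .
\end{equation}
This is the tension times the homology class, so it is constant under continuous motion. The energy of the brane is $\sigma_d$ times its volume, weighted by the Lorentz factor. By the triangle inequality it is at least $a^d|A\omega|$, where $A$ acts on each factor of a wedge product.

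Let $\mu\ne0$ be the distribution of nonzero windings per comoving volume, with $\int|\omega|\,d\mu<\infty$. Branes and antibranes are counted separately, so the net charge may vanish. Infinite planar branes fit the same description, with $\omega$ proportional to the tangent $d$-vector. Summing over branes,
\begin{equation}
\boxed{\,a^{n-d}\rho_d\ \ge\ V(A)\equiv\int|A\omega|\,d\mu\ \ge\ V_*\,}\label{wind}
\end{equation}
where $V_*=\inf_{B\in SL(n)}V(B)$. I call the gas \emph{balanced} if $V_*>0$.

\subsection{Which gases are balanced}

Balance is semistability in the sense of invariant theory, and the following test is the real Hilbert--Mumford criterion \cite{birkes,kn}. I give the standard argument because I need its margin to be uniform. For a diagonal matrix $\xi$ and a set $I$ of $d$ indices, write $\xi_I=\sum_{i\in I}\xi_i$.

\emph{There is $\gamma=\gamma(n)>0$ such that, whenever $V_*=0$, there are orthonormal coordinates and a traceless diagonal $\xi$ with $|\xi|=1$ for which}
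\begin{equation}
\omega_I\neq0\ \Rightarrow\ \xi_I\le-\gamma\qquad(\omega\in\operatorname{supp}\mu).\label{hm}
\end{equation}

To prove this, take $V(B_k)\to0$ and write $B_k=O'_kD_kO_k$, with $O_k,O_k'$ orthogonal and $D_k$ positive diagonal. Along a subsequence $O_k\to O$, and each product $D_{k,I}=\prod_{i\in I}D_{k,i}$ either tends to zero or is bounded away from zero. In the second case
\[
\int|(O_k\omega)_I|\,d\mu\le V(B_k)/D_{k,I}\to0,
\]
so $(O\omega)_I$ vanishes on the support of $\mu$. Let $\mathcal I$ be the family of sets in the first case. It is nonempty because $\mu\neq0$. For large $k$, the traceless matrix $\ln D_k$ has negative sum on every $I\in\mathcal I$. Only finitely many families $\mathcal I$ can occur for given $n$. Fix one normalized $\xi$ for each, and let $\gamma$ be the smallest margin. This proves (\ref{hm}).

Conversely, (\ref{hm}) gives $V(e^{x\xi})\to0$ as $x\to\infty$. Two sufficient conditions for balance follow. One is that the windings span $\Lambda^d\mathbb R^n$, since the $\xi_I$ sum to zero and cannot all be negative. The other is that $n=md$ and some $m$ windings have a nonzero wedge product, since $e^{x\xi}$ preserves that product. On the other hand, branes that are all parallel to one hyperplane are unbalanced, as $\xi\propto{\rm diag}(-1,\dots,-1,n-1)$ shows.

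\subsection{Planar branes}

A planar brane solves the Nambu--Goto equations with a conserved transverse comoving momentum $q$. Its energy and speed are
\begin{equation}
E=\sqrt{a^{2d}|A\omega|^2+a^{-2}|A^{-T}q|^2},\quad v=\frac{|A^{-T}q|}{aE}.
\end{equation}
By a \emph{planar gas} I mean any fixed distribution $\mu$ of pairs $(\omega,q)$ with $\int(|\omega|+|q|)\,d\mu<\infty$. Since $Ev^2\le\|A^{-1}\|\,|q|/a$ and $E\ge a^d\|A^{-1}\|^{-d}|\omega|$, such a gas has
\begin{equation}
v_d^2\le C\big(\|A^{-1}\|/a\big)^{d+1}.\label{slow}
\end{equation}

\section{The Dominant Branes}

\subsection{A sum rule}\label{sum}

Assume only that the gas is balanced. The components may have any anisotropic stress, and they may exchange energy in any way. Put $Y=a^{n-d}\rho_c$. Equations (\ref{con}) and (\ref{ray}) give the identity
\begin{equation}
(\ln Y)'=-(n+d)S-\sum_i(d+1-\tau_i)\Omega_i .\label{rule}
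\end{equation}
The constraint and the winding bound give
\begin{equation}
Y\ge a^{n-d}\rho_d\ge V_*>0 .\label{floor}
\end{equation}
Write $\overline f=N^{-1}\int_0^Nf$. All limits below are for $N\to\infty$. Integrating (\ref{rule}) and using (\ref{floor}),
\begin{equation}
\limsup\Big[(n+d)\overline S+\sum_i\overline{(d+1-\tau_i)\Omega_i}\Big]\le0 .
\end{equation}
The coefficient $d+1-\tau_i$ is $(d+1)v_d^2\ge0$ for the $d$-branes. It is at least $d+1-\tau_0$ for components of kind (iii), whose total fraction I call $\Omega_0$. It is at least $-(n-d-2)$ for the $(n-2)$-branes, and the other networks drop out by (\ref{scaling}). With $\epsilon=\limsup\overline{\Omega_{n-2}}$, this gives
\begin{equation}
\limsup\big[(n+d)\overline S+(d+1-\tau_0)\overline{\Omega_0}\big]\le(n-d-2)\epsilon .\label{budget}
\end{equation}
Now $1-\Omega_d=S+\Omega_0+\Omega_{n-2}+o(1)$ and $n+d\ge d+1-\tau_0$. Therefore
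\begin{equation}
\boxed{\,\liminf\overline{\Omega_d}\ \ge\ 1-\frac{n-1-\tau_0}{d+1-\tau_0}\,\epsilon\,}\label{mean}
\end{equation}
Neither isotropy nor a dilution law for the $d$-branes entered the proof. The $(n-2)$-branes are the only component that can keep the $d$-branes from taking all the energy on average.

\subsection{The final state}\label{attr}

Now let the gas be balanced and add two assumptions. Each free species $j\le d$ obeys (\ref{cons}) separately, still with arbitrary shapes. The rest of the matter consists of the networks and radiation, and its total stress is isotropic. Call this the interacting sector, with fraction $\Omega_{\rm int}$, and put
\begin{equation}
\theta=\sum_{\rm int}\tau_i\Omega_i=(n-1)(1-v_{n-2}^2)\Omega_{n-2}+o(1).
\end{equation}

Consider the rescaled energy of the shear and the free branes,
\begin{equation}
Z=Y\Big(S+\sum_{j\le d}\Omega_j\Big).
\end{equation}
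It plays the role of the monotone functions of Bianchi cosmology \cite{we}. Equations (\ref{shear}) and (\ref{cons}) give
\begin{align}
(YS)'&=-(n+d)YS+a^{n-d}\tr(s\Pi),\label{YS}\\
(Y\Omega_j)'&=-(d+1-\tau_j)Y\Omega_j-a^{n-d}\tr(s\Pi_j).\label{YO}
\end{align}
Only the free branes contribute to $\Pi$, so the last terms cancel in the sum:
\begin{multline}
Z'=-Y\Big[(n+d)S+(d+1)v_d^2\Omega_d\\
+\sum_{j<d}(d+1-\tau_j)\Omega_j\Big]\le0 .\label{Zp}
\end{multline}
By (\ref{wind}), $Z$ decreases to a limit $Z_\infty\ge V_*$. Since $d+1-\tau_j\ge1$ for $j<d$, the functions $YS$ and $Y\Omega_j$ with $j<d$ are integrable. By (\ref{YS}) and (\ref{YO}) their derivatives are bounded by $CZ(0)$, so they tend to zero. Together with (\ref{floor}), this gives
\begin{equation}
\boxed{\,S\to0,\qquad\Omega_j\to0\quad(j\neq d,\ n-2)\,}\label{iso}
\end{equation}
and $Y\Omega_d\to Z_\infty$. The expansion becomes isotropic and $\rho_d\sim Z_\infty a^{d-n}$, however wiggly or fast the branes were at the start.

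It remains to divide the energy between the two sectors. Subtracting (\ref{Zp}) from $Y$ times (\ref{rule}), the quantity $W=Y-Z=Y\Omega_{\rm int}$ obeys
\begin{equation}
W'=-(d+1)W+\theta\,(W+Z).\label{W}
\end{equation}
Suppose that eventually $\theta\le\theta_1$, for a constant $0\le\theta_1<d+1$. Comparison with the linear equation with constant coefficients gives
\[
\limsup W\le\frac{\theta_1Z_\infty}{d+1-\theta_1}.
\]
If instead $\theta\ge\theta_1$ eventually, the reverse bound holds for $\liminf W$. Also $\Omega_d=Z_\infty/(Z_\infty+W)+o(1)$. So if $\theta^+=\limsup\theta<d+1$ and $\theta^-=\liminf\theta$, then $Y$ is bounded and
\begin{equation}
1-\frac{\theta^+}{d+1}\le\liminf\Omega_d\le\limsup\Omega_d\le1-\frac{\theta^-}{d+1}.\label{squeeze}
\end{equation}
If $\theta^-\ge d+1$, letting $\theta_1\uparrow d+1$ gives $W\to\infty$ and $\Omega_d\to0$.

In particular, let the network scale, so that $\Omega_{n-2}\to\epsilon$ and $v_{n-2}\to\bar v$. Then $\theta\to\theta_\infty=(n-1)(1-\bar v^2)\epsilon$, and
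\begin{equation}
\boxed{\,\Omega_d\to\max\Big\{0,\ 1-\frac{(n-1)(1-\bar v^2)}{d+1}\,\epsilon\Big\}\,}\label{final}
\end{equation}

For $\theta_\infty<d+1$, radiation keeps the fraction $\theta_\infty/(d+1)-\epsilon$. Integrating $\rho_c\sim Z_\infty a^{d-n}/\Omega_d$ gives
\begin{equation}
a^{n-d}\sim\frac{4\pi G(n-d)^2}{n(n-1)}\,\frac{Z_\infty}{1-\theta_\infty/(d+1)}\,t^2 .\label{amp}
\end{equation}
This is the exponent assumed in \cite{kr,um}. Static planar branes with isotropic orientations realize these fractions as an exact power-law solution. Taking $\bar v=0$ shows that the constant in (\ref{mean}) is optimal for $\tau_0=0$.

For $\theta_\infty\ge d+1$ the relaxation principle fails. The $d$-branes disappear from the energy budget, and (\ref{ray}) gives $Ht\to2/(n+1-\theta_\infty)$.

\emph{The amplitude for a planar gas.} If the $d$-branes are planar and $\theta^+<d+1$, then $Z_\infty=V_*$. The constant in (\ref{amp}) is then independent of the initial shape, shear and brane momenta.

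To see this, note that $s\to0$, (\ref{Abound}) and (\ref{slow}) give $v_d\to0$. Hence $V(A)\to Z_\infty$. Define
\begin{equation}
\Gamma=\int|A\omega|\Big(P-\frac dn\mathbf 1\Big)d\mu ,
\end{equation}
where $P$ projects onto the plane of $A\omega$. The integrand is a smooth function of $A\omega\ne0$, homogeneous of degree one. Since $V(A)\le Z(0)$, we have $|\Gamma|\le C$ and $|\Gamma'|\le C|s|$. Equation (\ref{stress}) and $a^d|A\omega|=E\sqrt{1-v^2}$ give
\[
|a^{n-d}\Pi+\Gamma|\le CY\Big(v_d^2\Omega_d+\sum_{j<d}\Omega_j\Big)\le C|Z'| .
\]
Since $Y$ lies between positive constants, (\ref{shear}) now yields
\[
|\Gamma|^2/C\le-(\tr s\Gamma)'+C\big(|s|^2+|s||\Gamma|+|Z'|\big).
\]
Here $\tr s\Gamma$ is bounded, and $|s|^2$ and $|Z'|$ are integrable. Absorbing the cross term shows that $|\Gamma|^2$ is integrable, so $\liminf\sqrt N\,|\Gamma|=0$.

Fix $B\in SL(n)$ and write $BA^{-1}=Oe^{\zeta}$, with $O$ orthogonal and $\zeta$ symmetric and traceless. By (\ref{Abound}) and the Cauchy--Schwarz inequality, $|\zeta|\le C(1+\sqrt N)$. The function $x\mapsto|e^{x\zeta}A\omega|$ is convex, being the square root of a positive sum of exponentials. Therefore
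\[
V(B)\ge V(A)+\tr(\zeta\Gamma).
\]
Along a sequence with $\sqrt N\,|\Gamma|\to0$ this gives $V(B)\ge Z_\infty$. Since $B$ was arbitrary, $Z_\infty=V_*$.

\subsection{Unbalanced gases}

Let the $d$-branes form a planar gas with $V_*=0$. The other components are as general as in Sec.~\ref{sum}. I show that the $d$-branes cannot take all the energy.

Use the coordinates of (\ref{hm}), ordered so that $\xi_1\le\dots\le\xi_n$. Factor $A=QU$, with $Q$ orthogonal and $U$ upper triangular with positive diagonal, and put $\Xi=Q\xi Q^T$. The matrix $U$ sends each basis vector to a combination of itself and earlier ones, so $U\omega$ also satisfies (\ref{hm}). Hence every brane has
\begin{equation}
\tr(\Xi P)=\frac{\sum_I\xi_I(U\omega)_I^2}{|U\omega|^2}\le-\gamma .
\end{equation}
By (\ref{stress}), $\tr(\Xi\Pi_d)\ge\rho_d[\gamma(1-v_d^2)-v_d^2]$. Every other component has $|\tr(\Xi\Pi_i)|\le\sqrt n\,\rho_i$.

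Differentiating $A=QU$ gives $Q^TQ'+U'U^{-1}=Q^TsQ$. The antisymmetric matrix $Q^TQ'$ thus agrees with $Q^TsQ$ below the diagonal, and so $|\Xi'|\le2|s|$.

Put $b=\tr(s\Xi)$ and $u=1-\Omega_d$. Then $S\le u\le1$ and $|b|\le|s|\le n\sqrt u$. Equations (\ref{shear}) and (\ref{Hbound}) give
\begin{equation}
\frac{2b'}{n(n-1)}\ge\gamma-C_n\big(\sqrt u+v_d^2\big),\label{push}
\end{equation}
where $C_n$ depends only on $n$.

Suppose that $\overline u(N)\le\delta$ for arbitrarily large $N$, where $n\sqrt\delta\le1/4$. For these $N$ we have $\int_0^N|s|\le N/4$. By (\ref{Abound}) and (\ref{slow}), $v_d\to0$ uniformly on the intervals $[N/2,N]$. Average (\ref{push}) over these intervals. The left side tends to zero because $b$ is bounded, and the mean of $\sqrt u$ is at most $\sqrt{2\delta}$. Thus $\gamma\le C_n\sqrt{2\delta}$, which is false for small $\delta$. It follows that there is $\delta(n)>0$ with
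\begin{equation}
\boxed{\,V_*=0\ \Rightarrow\ \limsup\overline{\Omega_d}\le1-\delta(n)\,}\label{gap}
\end{equation}
The margin does not depend on the gas or on the initial data. Combining (\ref{mean}) and (\ref{gap}) at $\epsilon=0$, a planar gas has $\overline{\Omega_d}\to1$ \emph{if and only if} it is balanced.

\subsection{Dynamical networks}\label{vos}

The scaling law can be replaced by equations of motion. In the setting of Sec.~\ref{attr}, let each network obey the one-scale model of \cite{sa}, with its lost energy going into radiation. Write $D=n-j$ and $\rho_j=\sigma_j(H\ell)^D$, so that $\ell$ is the Hubble radius divided by the network length. The model is
\begin{align}
v'&=(1-v^2)\,[k(v)\ell-(j+1)v],\\
(\ln\rho_j)'&=-D-(j+1)v^2-cv\ell ,
\end{align}
with $c>0$. Following \cite{as}, I take $k$ to vanish at $v_{\max}=\sqrt{j/(j+1)}$. I assume that it is smooth and positive below this value. The interval $[0,v_{\max}]$ is then invariant, and I start in it.

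Let $m_j>0$ be the minimum of $cv/D+(1-v^2)k(v)$ on this interval. Equation (\ref{Hbound}), which did not use (\ref{scaling}), gives $(\ln\ell)'\le n-1-cv\ell/D$. Therefore
\begin{equation}
(\ln\ell-v)'\le2n-m_j\ell ,
\end{equation}
and $\limsup\ell\le2en/m_j$. This proves (\ref{scaling}), so (\ref{iso}) holds. It also gives
\[
\theta^+\le64\pi e^2nG\sigma_{n-2}/m_{n-2}^2 .
\]
If the right side is less than $d+1$, then $\liminf\Omega_d>0$ by (\ref{squeeze}).

In that case the $(n-2)$-branes survive too. Since $Y$ lies between positive constants, $R=a^{n-d}\rho_{n-2}\sqrt{1-v^2}$ lies between positive multiples of $\ell^2$. The model gives
\begin{equation}
(\ln R)'=n-d-2-(k+c)v\ell ,
\end{equation}
which is positive whenever $R$ is small. So $R$, $\ell$ and $\Omega_{n-2}$ stay bounded away from zero. In this closed model, with a balanced gas and a light enough network, exactly two brane dimensions keep a finite share of the energy for all initial data. They are $d$ and $n-2$.

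\subsection{Nine and five spatial dimensions}

For $n=9$ and $d=3$, three brane orientations that together span $\mathbb R^9$ make the gas balanced. Two orientations never do, because they lie in a hyperplane.

In type IIB theory the largest free branes below the 3-branes are strings, so $\tau_0=2$. The Einstein-frame tension of a D$p$-brane is proportional to $e^{(p-3)\phi/4}$ \cite{pol}. For $p=3$, and only then, it is independent of the dilaton. Section~\ref{sum} used a fixed tension only for the $d$-branes, so it applies with a massless, rolling axio-dilaton, as long as the networks obey (\ref{scaling}). Equations (\ref{mean}) and (\ref{budget}) become
\begin{equation}
\liminf\overline{\Omega_3}\ge1-3\epsilon,\qquad\limsup\overline S\le\epsilon/3 .
\end{equation}

For every odd $n$, the value $d=(n-3)/2$ gives $(n-1)/(d+1)=2$. Under the assumptions of (\ref{final}), relaxation occurs exactly when $(1-\bar v^2)\epsilon<1/2$, and then
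\begin{equation}
\Omega_d\to1-2(1-\bar v^2)\epsilon,\qquad\Omega_{\rm rad}\to(1-2\bar v^2)\epsilon .
\end{equation}
This bears on the case $n=5$ raised in \cite{um}, where the 3-branes form the network and the free branes are strings. In that case the 3-branes hold more energy than the strings exactly when $\epsilon>1/(3-2\bar v^2)$.

\section{Conclusion}

I have turned the relaxation principle from a consistency check on power laws into a global statement about homogeneous solutions of the Einstein equations. Balanced windings put a floor under $a^{n-d}H^2$, and the sum rule converts this floor into domination by the $d$-branes. With isotropic networks, the shear vanishes and the final fractions are given by (\ref{final}). The principle fails for a network that is too dense, and an unbalanced planar gas cannot take all the energy.

Spatial flatness, the averaged description of gravity, and a conserved nonzero winding density remain assumptions. So does the network bound (\ref{scaling}), which I derived only within a phenomenological model. Whether the conclusions survive inhomogeneous gravitational fields is open.

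\end{document}
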